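# The flyping theorem in projective space and other $I$-bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Tait's flyping conjecture for alternating links in real projective 3-space, in solid tori and handlebodies, and more generally in $I$-bundles over compact surfaces. Neither the surface nor the 3-manifold need be orientable. Checkerboard surfaces may not exist in this setting, so we pass to a finite branched cover, where, by work of Kindred, a diagram amounts to a pair of definite spanning surfaces. We put coordinates on the set of such pairs and use them to join any two symmetric pairs by symmetric flypes.

## 1. Introduction

The last of Tait's conjectures to be settled says that flypes suffice to pass between any two reduced alternating diagrams of a prime link in $S^3$. Menasco–Thistlethwaite proved it in 1993 [MT]. After Greene and Howie characterized alternating links by their spanning surfaces [Gr, Ho], Kindred found a geometric proof [K1]. He records a diagram by its two checkerboard surfaces, which are definite of opposite signs, and views a flype as re-plumbing one surface while fixing the other. Building on work of Boden–Karimi [BK], he carried this proof to thickened closed orientable surfaces [K2].

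Link diagrams have long been studied on other surfaces. Drobotukhina extended the Kauffman–Murasugi theorem to alternating links in $\mathbb{RP}^3$ [Dr], and Boyle–Spyropoulos have recently returned to these links [BSp]. Bourgoin developed link theory in oriented $I$-bundles over nonorientable surfaces [Bo], and Purcell–Su studied the geometry of alternating links on such surfaces [PS]. Buchanan–Shah proved Tait's crossing number and writhe conjectures for knots in handlebodies [BSh]. McKay–Meier proved a flyping theorem for tangles [MM]. To our knowledge, the flyping conjecture has remained open in $\mathbb{RP}^3$, in handlebodies, and over nonorientable surfaces. We settle these cases together. Definitions appear in §2.1.

**Theorem 4.4.** *Let $N$ be a compact connected surface other than a sphere or a disk, and let $M\to N$ be an $I$-bundle that is trivial over $\partial N$. If $D$ and $D'$ are locally prime, cellular alternating diagrams on $N$ of isotopic links in $M$, then a sequence of flypes takes $D$ to a diagram equivalent to $D'$. If $D$ has $c$ crossings, then $2c$ flypes suffice.*

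When $N$ is closed and orientable and $M=N\times I$, the flype-equivalence is Kindred's theorem, which we use. The smallest new case is:

**Corollary 5.1.** *Two connected, locally prime alternating diagrams on $\mathbb{RP}^2$, neither lying in a disk, represent isotopic links in $\mathbb{RP}^3$ if and only if they are related by flypes and isotopy.*

There are two obstacles. First, Kindred's argument cannot start in $M$. If $M$ is nonorientable, then $D$ has no checkerboard coloring, and if $N$ has boundary, then some faces of $D$ are not disks. Second, it is not enough to apply his theorem in a cover. The resulting flypes need not descend, and distinct links can have isotopic lifts (Example 5.5).

We therefore keep track of the definite surfaces in the cover. We show that a positive-definite checkerboard surface is determined by the arcs in which it meets a fixed negative-definite one, and that the number of flypes between two such surfaces is the number of arcs by which they differ (Theorem 3.7). This distance drops under a suitable symmetric set of flypes. When it reaches zero, a rigidity argument identifies the diagrams downstairs.

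Several ingredients have precedents. Boyle used the flyping theorem to construct symmetric diagrams of symmetric alternating links in $S^3$ [B1, B2]. Those are existence results, whereas we need uniqueness. Purcell–Su also lift diagrams to orientable covers. The families of arcs in §3.3 are a version of the flype circuits of classical diagrams; see [QW]. The square complex in §3.1 is the Dehn complex, whose nonpositive curvature is well known for classical alternating links [Wi].

Section 2 sets up the cover, §3 constructs the coordinates, §4 proves the theorem, and §5 gives consequences and examples.

## 2. Links and diagrams in $I$-bundles

**Convention 2.1.** Throughout, $N$ and $M$ are as in Theorem 4.4, $I=[-1,1]$, and the bundle has structure group $\{\pm1\}$. Triviality over $\partial N$ is automatic if $M$ is orientable. Links are unoriented and lie in the interior of $M$. A *circle* is a simple closed curve.

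### 2.1. Alternating diagrams

A diagram $D\subset N$ is a generic projection of a link, together with the relative position of the two strands in the fiber over each crossing. Over an edge or a disk, we can trivialize the bundle and speak of "over" and "under."

**Definition 2.2.** A diagram $D$ with at least one crossing is:

- **alternating** if each edge runs from an overpass to an underpass, in a trivialization along that edge;
- **cellular** if it is connected and each face is a disk or a collar of a component of $\partial N$;
- **locally prime** if every disk in $N$ whose boundary meets $D$ transversally in just two points, neither a crossing, contains no crossing.

On $S^2$, "locally prime" will mean prime in the usual sense.

**Definition 2.3.** A **flyping circle** bounds a disk and meets $D$ transversally in one crossing and two other points. The corresponding **flype** turns over the tangle in the disk, which removes that crossing and creates one on the opposite side.

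Two diagrams are **equivalent** if they differ by an isotopy of $N$ that carries the crossing information along. When $N$ is an annulus, we also allow the **entire flype**, which reflects $D$ across the core and reverses all crossings.

Flypes and equivalences preserve the isotopy class of the link. In particular, the entire flype is a half-turn of the solid torus about its core.

### 2.2. Unwrapping the bundle

Cap each component of $\partial N$ with a disk containing one cone point of order 5. The bundle extends over the resulting closed orbifold $\mathcal O$. Since $N$ is not a disk, $\mathcal O=U/\Pi$, where $\Pi\ne1$ is a discrete group of isometries of a sphere or plane $U$ of constant curvature. The space $U$ is a sphere exactly when $N$ is $\mathbb{RP}^2$, an annulus, or a Möbius band. In those cases $\Pi$ is cyclic of order $2$, $5$, or $10$, respectively.

Choose a finite regular cover $\Sigma\to\mathcal O$, with deck group $G$, such that $\Sigma$ is an orientable surface over which the bundle is trivial. Then $G$ acts on $\Sigma\times I$ by maps $(x,t)\mapsto(gx,\pm t)$. Let $G_0\le G$ be the subgroup that preserves the orientation of $\Sigma\times I$.

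Put $Y=\Sigma\times I$, except that when $\Sigma=S^2$ we cap off with two balls and put $Y=S^3$. Every ambient isotopy supported in the interior of $M$ lifts to a $G$-equivariant isotopy of $Y$. A diagram $D$ lifts to diagrams $D_\Sigma$ and $D_U$.

**Observation 2.4.** A nontrivial element of $\Pi$ or $G$ that fixes a point of $U$ or $\Sigma$ has order 5, and it fixes only preimages of cone points. In particular, these groups act freely on crossings and on edges.

**Observation 2.5.** Let $H\le\Pi$ preserve a diagram $D_U$. Let $X\subset U$ be a disk that contains a crossing and meets $D_U$ in a connected set. Suppose that $X$ and $gX$ share no crossing whenever $1\neq g\in H$. Then $X$ can be shrunk, without changing how it meets $D_U$, until it is disjoint from all these translates.

Indeed, the union of the crossings, closed edges, and closed faces contained in $X$ is disjoint from its translates, and we shrink $X$ toward this union.

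**Lemma 2.6.** *If $D$ is locally prime and cellular, then $D_U$ is connected, its faces are disks, and any two faces share at most one edge. No face of $D_U$ meets a crossing twice. Thus $D_\Sigma$ is locally prime and cellular.*

*Proof.* Each face of $D$ in $\mathcal O$ is a disk with at most one cone point, which gives the first two claims.

Suppose that two faces share two edges. A circle $\gamma$ that crosses just these edges bounds a disk $X$ containing crossings. Among all such disks, choose $X$ with the fewest crossings, and let $1\ne g\in\Pi$.

If $g$ does not preserve the pair of faces, then $\gamma$ and $g\gamma$ have at most one face in common. They can then be made to meet at most once, and hence not at all, since $U$ is simply connected. If $g$ preserves the pair, the circles can again be made disjoint, since by minimality the two edges are consecutive among the common edges of the pair.

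The sets of crossings in $X$ and $gX$ are therefore equal or disjoint. (On a sphere, $X$ contains at most half of the crossings.) If they are equal, then we may assume $gX=X$. In that case $g$ has a fixed point and permutes the two edges, contradicting Observation 2.4. So they are disjoint for all $g\neq 1$. By Observation 2.5, $X$ can be shrunk to embed in $N$, which contradicts local primeness.

Finally, if a face meets a crossing twice, then it shares two edges with another face at that crossing, unless $D_U$ has only one crossing. The latter is impossible, because $\Pi\neq1$. ∎

### 2.3. Definite surfaces

The two checkerboard surfaces of a cellular alternating diagram on $\Sigma$ have definite Gordon–Litherland pairings of opposite signs [Gr, BK]. We color the positive-definite surface black and the negative-definite surface white. The projection and its coloring determine all crossing information. Homeomorphisms that reverse the orientation of $Y$ reverse the signs. Hence $G_0$ preserves the colors of $D_\Sigma$, and $G\setminus G_0$ exchanges them.

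Fix a link $L\subset M$ with a locally prime, cellular alternating diagram. Let $L_\Sigma\subset Y$ be its preimage, and let $E$ be the $G$-invariant exterior of $L_\Sigma$.

**Definition 2.7.** A **checkerboard pair** $(B,W)$ in $E$ is the image of the black and white surfaces of a locally prime, cellular alternating diagram on $\Sigma$, under an ambient isotopy of $Y$ that takes its link to $L_\Sigma$. The components of $B\cap W$ are the **crossing arcs**. We write $\mathcal B$ and $\mathcal W$ for the sets of proper isotopy classes, in $E$, of the black and white surfaces that occur in such pairs.

Every locally prime, cellular alternating diagram of $L$ on $N$ gives a checkerboard pair with $B\cup W$ invariant under $G$. We call such a pair **symmetric**.

Call a flyping circle, or its flype, **black** if the circle runs through two black faces and one white face. Otherwise call it **white**. Flypes take checkerboard pairs to checkerboard pairs, in the following way.

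**Fact 2.8** ([K1]; [K2, §2]). *The flype along a black circle $\gamma$ fixes $W$ and re-plumbs $B$. It changes $B$ only near a 2-sphere that meets the projection surface in $\gamma$. In $B\cap W$, it replaces the crossing arc on $\gamma$ by the arc in which $\gamma$ crosses its white face. The same holds with the colors reversed.*

We need Kindred's theorem in the form that remembers the surfaces.

**Theorem 2.9** ([K1, Theorems 4.5 and 5.4]; [K2, Theorems 3.1, 3.4, and 3.5]). *Given checkerboard pairs $(B,W)$ and $(B',W')$, a sequence of black flypes takes $(B,W)$ to a pair $(B'',W)$ with $B''$ isotopic to $B'$. The same holds with the colors reversed.*

One family of links must be treated separately.

**Proposition 2.10.** *Theorem 4.4 holds if $\Sigma=S^2$ and $D_\Sigma$ is the standard diagram of a $(2,n)$ torus link.*

*Proof.* Flypes do not change this diagram. By the classical flyping theorem, $D'_\Sigma$ is the same diagram, with bigons of the same color.

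If $n\ge3$, then a rotation of order 5 in $\Pi$ fixes the two $n$-gons, and an antipodal map in $\Pi$ exchanges them. So $D$ and $D'$ are both chains of $n/|\Pi|$ bigons along a core circle of $N$, or along a projective line. Their colorings agree, so they are equivalent.

If $n=2$, then $D$ and $D'$ each consist of two projective lines. A quarter-turn about the crossing exchanges the two choices of crossing information. ∎

**Convention 2.11.** From now on we exclude the case of Proposition 2.10. Then every checkerboard pair has $\chi(B)<0$ and $\chi(W)<0$. Moreover, $E$ is hyperbolic [Me, Ad]. In particular, $E$ is irreducible, and its boundary tori lift to planes in the universal cover $\widehat E$. No nontrivial deck transformation preserves two of these **boundary planes**.

## 3. Coordinates for definite surfaces

In this section, checkerboard pairs need not be symmetric. Given a pair, we write $D_U$ for the lift to $U$ of its diagram on $\Sigma$. The conclusions of Lemma 2.6 hold for $D_U$: apply that lemma to $\Sigma$ or, if $\Sigma=S^2$, use primeness.

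### 3.1. Sheets

A **sheet** is a component of the preimage of $B$ or $W$ in $\widehat E$. On each boundary torus, $\partial B$ and $\partial W$ are longitudes that intersect, always with the same sign. Hence the sheets meet each boundary plane in a grid, in which each black line crosses each white line exactly once. The grid points are the endpoints of the lifted crossing arcs.

**Lemma 3.1.**

(A) *Sheets are simply connected, and a black sheet meets a white sheet in at most one arc.*

(B) *A sheet meets each boundary plane in at most one line. In particular, each lifted crossing arc joins two distinct boundary planes.*

*Proof.* Let $E_U$ be the cover of $E$ that lies in $U\times I$, or $E$ itself if $Y=S^3$. The faces of $D_U$ cut $E_U$ into two simply connected regions. The dual square complex has two vertices, an edge for each face, and a square for each crossing. It has the same fundamental group as $E_U$. Its universal cover $\mathcal X$ is therefore dual to the decomposition of $\widehat E$ by the sheets, and the sheets correspond to the hyperplanes of $\mathcal X$.

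The link of each vertex of $\mathcal X$ is the dual graph of $D_U$. This graph is bipartite and, by Lemma 2.6, has no double edges. So $\mathcal X$ is CAT(0), by Gromov's link condition [BH]. Its hyperplanes are convex trees [Sa], so two of them meet in at most one point. This proves (A).

Suppose a sheet contains two lines in one boundary plane. The deck transformation that translates along one of these lines also preserves the other. The sheet is the universal cover of a surface with negative Euler characteristic, so this is impossible. ∎

**Proposition 3.2.** *Let $(B,W)$ and $(B',W)$ be checkerboard pairs with the same white surface. The following are equivalent:*

(I) *$B$ and $B'$ are isotopic in $E$.*

(II) *The arc systems $B\cap W$ and $B'\cap W$ are isotopic in $W$.*

(III) *An ambient isotopy of $E$ that preserves $W$ takes $B$ to $B'$.*

*Proof.* Assume (I), and fix a white sheet $\widehat W$. If a black sheet and $\widehat W$ meet a common boundary plane, then their lines cross there. By Lemma 3.1, a black sheet therefore shares either zero or two boundary planes with $\widehat W$. In the latter case it meets $\widehat W$ in one arc, which joins the corresponding two boundary lines of $\widehat W$.

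An isotopy of $B$ does not change the set of boundary planes that each black sheet meets. So the lifts of $B\cap W$ and of $B'\cap W$ join the same pairs of boundary lines of $\widehat W$, with the same multiplicities. Since $\widehat W$ is the universal cover of $W$, this gives (II).

Assume (II), and isotope $B$, preserving $W$, so that $B\cap W=B'\cap W$. On each boundary torus, $\partial B$ and $\partial B'$ are now longitudes that cross $\partial W$ at the same points with the same sign. They are therefore isotopic relative to $\partial W$. After this isotopy, the black faces of the two pairs are systems of disks with the same boundary in $E$ cut along $W$. That manifold is irreducible, so the two systems are isotopic relative to their boundary. This gives (III), which clearly implies (I). ∎

### 3.2. Flyping circles

A flyping circle for $D_U$ runs through two faces at its crossing, and through a third face. Its **type** is the unordered pair of faces at the crossing. Call the circle **proper** if its third face is not incident to its crossing. A flyping circle in $\Sigma$ is proper if its lifts are.

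By Lemma 2.6, an improper flype replaces a crossing arc by an isotopic arc. By Proposition 3.2, it does not change the isotopy class of either surface. Isotopies of flyping circles will always be through flyping circles.

**Lemma 3.3.** *Two proper flyping circles for $D_U$ of different types can be made disjoint.*

*Proof.* Suppose first that they pass through the same crossing. Then they have opposite colors and cross transversally there, so they meet again in a common face. That face is the third face of one circle, and it is incident to the crossing. This contradicts properness.

So their crossings differ. The circles have at most one black face and at most one white face in common. If they have one of each, then both circles pass between these faces through the unique edge that the faces share. In every case, the circles can meet only within one disk, which each traverses in a single arc. We can therefore arrange that they meet transversally in at most one point. Two circles in $U$ meet an even number of times, so they are then disjoint. ∎

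**Corollary 3.4.**

(A) *Let $H\le\Pi$ preserve $D_U$, and let $\gamma$ be a proper flyping circle for $D_U$. Suppose that $\gamma$ and $g\gamma$ can be made disjoint for each $1\ne g\in H$. Then $\gamma$ can be isotoped to bound a disk that is disjoint from all its nontrivial $H$-translates.*

(B) *A proper black flyping circle and a proper white flyping circle in $\Sigma$ can be made disjoint.*

*Proof.* (A) Let $X$ be the closed disk bounded by $\gamma$. If $U$ is a sphere and $D_U$ has $n$ crossings, choose the side with at most $(n+1)/2$ of them. The set $X\cap D_U$ is connected, since otherwise a face would meet the crossing on $\gamma$ twice.

Once $\gamma$ and $g\gamma$ are disjoint, their disks are nested, cover the sphere, or are disjoint. If they were nested, the inner disk would have fewer crossings than the outer one. If they covered the sphere, their crossing counts would sum to at least $n+2$. So they are disjoint, and Observation 2.5 applies.

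(B) If $\Sigma=S^2$, this is Lemma 3.3. Otherwise, apply that lemma to each pair of lifts. It shows that the two disks in $\Sigma$ share no crossing, or else that all crossings of one lie in the interior of the other. Shrink both as in Observation 2.5, taking the inner one thinner if they are nested. ∎

Let $\delta(\beta,\beta')$ denote the least number of black flypes that take $\beta\in\mathcal B$ to $\beta'\in\mathcal B$, starting from a given checkerboard pair with black surface in the class $\beta$. This number is finite by Theorem 2.9.

**Lemma 3.5.** *The number $\delta(\beta,\beta')$ does not depend on the given pair.*

*Proof.* It suffices to consider classes $\beta\ne\beta'$ that differ by one black flype of a pair $(B,W)$. By Corollary 3.4(B), this flype and any proper white flype can be performed along disjoint circles. By Fact 2.8, they then modify $(B,W)$ in disjoint regions, so they commute. Thus one black flype still takes $\beta$ to $\beta'$ after the white flype.

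By Theorem 2.9 and Proposition 3.2, white flypes and isotopy lead from $(B,W)$ to every pair whose black surface lies in $\beta$. ∎

### 3.3. Chords and distance

Fix the white surface $W$ of a checkerboard pair. By Theorem 2.9 and Proposition 3.2, each $\beta\in\mathcal B$ determines an arc system $\mathbf v(\beta)$ in $W$, namely the crossing arcs of a pair $(B,W)$ with $B\in\beta$. This system in turn determines $\beta$. We regard $\mathbf v(\beta)$ as a multiset of isotopy classes of arcs.

Let $W_U$ be the preimage of $W$ in $E_U$. Write $a\sim b$ if the arcs $a,b\subset W$ have lifts to $W_U$ that have the same mod 2 intersection number with every closed curve. This equivalence relation depends only on $W$. Call an arc $a\subset W$ a **chord** for $\beta$ if it can be isotoped off $\mathbf v(\beta)$ and $a\sim v$ for some $v\in\mathbf v(\beta)$. In particular, crossing arcs are chords.

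**Lemma 3.6.**

(A) *A black flype replaces a crossing arc $v$ by a chord $a\sim v$. Conversely, if $a\sim v$ is a chord not isotopic to $v$, then one black flype replaces $v$ by $a$.*

(B) *The set of chords, up to isotopy, is the same for all $\beta\in\mathcal B$. So is the number of arcs of $\mathbf v(\beta)$ in each $\sim$-class.*

*Proof.* For each black face $u$ of $D_U$, let $z_u\subset W_U$ be the curve that runs once around $u$ through the adjacent white faces. These curves generate $H_1(W_U;\mathbb Z/2)$, because $U$ is simply connected.

Consider a crossing arc, or an arc in a white face, that runs between distinct black faces $u_1$ and $u_2$. It meets $z_u$ an odd number of times exactly when $u\in\{u_1,u_2\}$. Hence a chord $a$ and a crossing arc $v$ satisfy $a\sim v$ exactly when they have lifts that lie on a common black flyping circle for $D_U$.

Together with Fact 2.8, this gives the first claim of (A). For the converse, the circle through the lifts of $v$ and $a$ is proper. No nontrivial element of $\pi_1(\Sigma)$ preserves its type, since that group is torsion-free. By Lemma 3.3 and Corollary 3.4(A), the circle can be isotoped to project to a flyping circle in $\Sigma$.

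For (B), we first claim that any two chords for $\beta$ can be made disjoint. We may assume that neither is isotopic to a crossing arc, and that they have lifts in one white face of $D_U$. If their flyping circles have the same type, then the lifts join the same two edges and are parallel. Otherwise, Lemma 3.3 applies. This proves the claim.

Now let a flype replace $v$ by $a$. Every old chord is disjoint from the new arc system and is $\sim$-equivalent to one of its arcs, so it is still a chord. The inverse flype gives the reverse inclusion. The number of crossing arcs in each class is unchanged. Theorem 2.9 now gives (B). ∎

**Theorem 3.7.** *For all $\beta,\beta'\in\mathcal B$,*
$$\delta(\beta,\beta')=|\mathbf v(\beta)\setminus\mathbf v(\beta')|,$$
*where the difference is taken as multisets.*

*Proof.* A flype changes one arc, so the left side is at least the right side.

Conversely, suppose that an arc $v$ has greater multiplicity in $\mathbf v(\beta)$ than in $\mathbf v(\beta')$. By Lemma 3.6(B), some chord $a\sim v$ has smaller multiplicity in $\mathbf v(\beta)$ than in $\mathbf v(\beta')$. The flype that replaces $v$ by $a$ lowers the right side by one. When the right side is zero, $\beta=\beta'$ by Proposition 3.2. ∎

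Everything in this section also holds with the colors reversed.

## 4. The flyping theorem in $I$-bundles

Let $D$ and $D'$ be locally prime, cellular alternating diagrams of $L\subset M$. Let $(B,W)$ and $(B',W')$ be the associated symmetric pairs in $E$, and put $\beta=[B]$ and $\beta'=[B']$.

### 4.1. Symmetric flypes

**Proposition 4.1.** *If $\beta\neq\beta'$, then some flype of $D$ on $N$ lowers $\delta(\beta,\beta')$ by $|G_0|$. If $G=G_0$, this flype does not change the class $[W]$.*

*Proof.* The group $G_0$ preserves $W$, $\beta$, and $\beta'$. By Proposition 3.2, it preserves the multisets $\mathbf v(\beta)$ and $\mathbf v(\beta')$.

We claim that $G_0$ acts freely on isotopy classes of essential arcs in $W$. Give $W$ a $G_0$-invariant hyperbolic metric with geodesic boundary. An element $g\neq1$ that fixes a class preserves its shortest representative, and so fixes a point on it. By Observation 2.4, $g$ has order 5, so it fixes the whole arc. But $g$ has only finitely many fixed points in $W$. This proves the claim.

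As in the proof of Theorem 3.7, choose a crossing arc $v$ that is in excess in $\mathbf v(\beta)$ and a chord $a\sim v$ that is in deficit. They have lifts $\widehat v$ and $\widehat a$ on a proper black flyping circle $\gamma$ for $D_U$. Let $\{u_1,u_2\}$ be its type, and let $H\le\Pi$ be the stabilizer of this pair. By Lemma 3.3, $\gamma$ can be made disjoint from $g\gamma$ for each $g\in\Pi\setminus H$. This includes every $g$ that exchanges the colors.

If $U$ is a plane, then $H$ is trivial. Indeed, a nontrivial element of $H$ would have finite order, and hence a fixed point. It would then be a rotation of order 5 that preserves both $u_1$ and $u_2$, so it would have two fixed points.

Suppose instead that $U$ is a sphere and $H\ne1$. Join the centers of $u_1$ and $u_2$ by an arc through the crossing of $\gamma$. The $H$-translates of this arc cut $U$ into $|H|$ lunes. An element that preserves a lune has a fixed point and permutes the two sides of the lune, so it is trivial by Observation 2.4. Thus $H$ permutes the lunes simply transitively.

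Replace $\widehat a$ by an $H$-translate that lies in a lune adjacent to $\widehat v$. Since $H$ preserves the colors, the new chord is also in deficit. The new circle $\gamma$ and its $H$-translates lie in different lunes, so they can be made disjoint.

In both cases, Corollary 3.4(A) gives a disk bounded by $\gamma$ that is disjoint from all its nontrivial $\Pi$-translates. This disk contains no cone point, so it projects to the disk of a flyping circle on $N$.

Perform this flype. It lifts to $|G|$ flypes on disjoint disks in $\Sigma$. Those indexed by $G\setminus G_0$ are white and do not change the class of the black surface. Those indexed by $g\in G_0$ are black and replace $gv$ by $ga$.

The arcs $gv$ are pairwise non-isotopic and all in excess. The arcs $ga$ are pairwise non-isotopic and all in deficit. By Theorem 3.7, the black flypes lower $\delta$ by $|G_0|$. By Lemma 3.5, the white flypes do not affect it. ∎

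### 4.2. Recovering the diagram

We recall a classical fact about isotopies of surfaces and 2-orbifolds.

**Fact 4.2** ([Ep, MH, Zi]). *If $U$ is a plane, then every homeomorphism of $U$ that commutes with $\Pi$ is isotopic to the identity through such homeomorphisms.*

When $U$ is a sphere, the same conclusion holds for orientation-preserving homeomorphisms. Every homeomorphism of $\mathbb{RP}^2$ is isotopic to the identity. In the other two cases, an orientation-preserving map that commutes with a rotation of order 5 fixes both poles. It thus induces a homeomorphism of the annulus or Möbius band that preserves each oriented boundary circle, and such a homeomorphism is isotopic to the identity. Any remaining ambiguity in the lift is a rotation about the poles.

**Proposition 4.3.** *If $[B]=[B']$ and $[W]=[W']$, then $D$ and $D'$ are equivalent.*

*Proof.* By Proposition 3.2, there is an ambient isotopy $h_t$ of $E$, starting at the identity, such that $h=h_1$ takes $(B,W)$ to $(B',W')$. Let $\widehat h_t$ be its lift to $\widehat E$ that starts at the identity. Let $\Gamma$ be the group of all lifts to $\widehat E$ of elements of $G$.

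*Step 1: $\widehat h$ commutes with $\Gamma$ on grid points.* For $g\in\Gamma$, put $k_t=g^{-1}\widehat h_t^{-1}g\widehat h_t$. This is the lift of an isotopy of $E$ that starts at the identity. So $k=k_1$ preserves each boundary plane and moves points a bounded distance.

Since both pairs are symmetric, $k$ also permutes the sheets of $B$ and the sheets of $W$. Hence it acts on the grid in each boundary plane by a translation.

Suppose one such translation is nonzero, and let $\widehat v$ be a lifted crossing arc that ends on that plane. By Lemma 3.1(B), the arcs $k^j(\widehat v)$ are all distinct and join the same two distinct boundary planes. There are only finitely many crossing arcs in $E$. So two of these arcs differ by a nontrivial deck transformation that preserves both planes, contradicting Convention 2.11.

Thus $k$ fixes every grid point. It therefore preserves every lifted crossing arc, face, and complementary region.

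*Step 2: descent to $U$.* Pass from $\widehat E$ to $E_U$, where the action of $\Gamma$ becomes that of $\Pi$. Fill in the link and collapse the crossing arcs. Then $\widehat h$ induces a homeomorphism $\psi:U\to U$ that takes the projection $D_U$ to the projection $D'_U$ and preserves the colors.

By Step 1, $\psi$ commutes with $\Pi$ on crossings, oriented edges, and faces. The group $\Pi$ acts freely on the 1-skeleton, and the stabilizer of each face acts by rotations. So we may adjust $\psi$, cell by cell, to commute with $\Pi$.

Suppose that $U$ is a plane, or that $\psi$ preserves orientation. By Fact 4.2 and the paragraph after it, $\psi$ is equivariantly isotopic to the identity. This isotopy descends to $\mathcal O$ and fixes the cone points, so it gives an isotopy of diagrams in $N$. It carries $D$ to a diagram whose lift has the same projection and coloring as $D'_U$. That diagram is $D'$.

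*Step 3: the remaining spherical cases.* Suppose that $U$ is a sphere and $\psi$ reverses its orientation.

If $N$ is an annulus, then $\psi$ exchanges the poles, because it commutes with a rotation of order 5. After an entire flype of $D$, which preserves the colors, we are in the previous case.

If $N$ is nonorientable and $M$ is orientable, then the antipodal map $\iota\in\Pi$ preserves the colors. Replacing $\psi$ by $\iota\psi$ puts us in the previous case.

The last possibility is $M=N\times I$ with $N$ nonorientable, and we show that it does not occur. Here $\iota$ fixes a point $x$ in the upper ball that caps $S^2\times I$. This point lies in the upper region for both checkerboard pairs. Choose a lift $\widehat x\in\widehat E$, and let $g\in\Gamma$ be the lift of $\iota$ that fixes it.

For either pair, $g$ fixes the vertex of $\mathcal X$ dual to the region containing $\widehat x$, and it acts freely on the link of that vertex. Fixed sets in a CAT(0) space are convex, so this is the only vertex that $g$ fixes. By Step 1, $\widehat h$ takes the fixed vertex for one pair to the fixed vertex for the other. Thus $h$ takes the upper region to the upper region. Since $h$ preserves the orientation of $S^3$, the map $\psi$ preserves that of $U$, a contradiction. ∎

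### 4.3. The main theorem

**Theorem 4.4.** *If $D$ and $D'$ are locally prime, cellular alternating diagrams on $N$ of isotopic links in $M$, and $D$ has $c$ crossings, then at most $2c$ flypes take $D$ to a diagram equivalent to $D'$.*

*Proof.* By Proposition 2.10, we may adopt Convention 2.11. Flypes on $N$ lift to flypes on $\Sigma$, so they preserve the hypotheses on $D$.

The diagram $D_\Sigma$ has $c|G|$ crossings, so $\delta(\beta,\beta')\le c|G|$ by Theorem 3.7. By Proposition 4.1, at most $c|G|/|G_0|$ flypes of $D$ achieve $[B]=[B']$.

If $G\neq G_0$, this takes at most $2c$ flypes. Choosing any $g\in G\setminus G_0$, we then have
$$[W]=g[B]=g[B']=[W'].$$

If $G=G_0$, it takes at most $c$ flypes. The same argument with the colors reversed achieves $[W]=[W']$ in at most $c$ more flypes, without changing $[B]$.

In both cases, Proposition 4.3 completes the proof. ∎

## 5. Consequences and examples

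**Corollary 5.1.** *Two connected, locally prime alternating diagrams on $\mathbb{RP}^2$, neither lying in a disk, represent isotopic links in $\mathbb{RP}^3$ if and only if they are related by flypes and isotopy.*

*Proof.* The twisted $I$-bundle over $\mathbb{RP}^2$ is the complement of an open ball in $\mathbb{RP}^3$, and any isotopy of links can be made to miss this ball. A connected diagram on $\mathbb{RP}^2$ that does not lie in a disk is cellular. Apply Theorem 4.4. ∎

Taking $N$ to be a disk with holes gives the corresponding result for handlebodies.

**Corollary 5.2.** *Let $N$ be a disk with $g\ge1$ holes. Two locally prime, cellular alternating diagrams on $N$ represent isotopic links in the handlebody $N\times I$ if and only if they are related by flypes, isotopy, and, when $g=1$, the entire flype.*

Reflection in the fibers of $M$ reverses every crossing, so chirality can also be read from a diagram.

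**Corollary 5.3.** *A link in $M$ with a locally prime, cellular alternating diagram $D$ is isotopic to its fiberwise reflection if and only if flypes and equivalence take $D$ to the diagram with all crossings reversed.*

**Example 5.4.** The entire flype cannot be omitted for the annulus. It relates the closures of the 3-braids $\sigma_1\sigma_2^{-1}$ and $\sigma_2\sigma_1^{-1}$. In these two diagrams, the faces along the inner boundary circle have opposite colors. Flypes and isotopy preserve the color of that face.

**Example 5.5.** Let $M$ be the orientable $I$-bundle over a Klein bottle $N$. Take a simplicial triangulation of $N$ with no nontrivial automorphism, and let $D$ be the alternating diagram with this black Tait graph. Then $D$ is locally prime and cellular, and it has no proper flyping circle.

Let $\tau$ be the Dehn twist about a two-sided nonseparating circle. It is not isotopic to the identity, so $D$ and $\tau(D)$ are inequivalent. By Theorem 4.4, they represent distinct links in $M$.

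However, $\tau$ lifts to a pair of opposite twists on the torus, whose product is isotopic to the identity. The two links therefore have isotopic lifts to $T^2\times I$. So the link type in the cover does not determine the link in $M$. This is why the proof tracks the two definite surfaces inside one fixed link exterior.
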